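\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill q.e.d.\par\medskip}

\title{Degrees and Sectional Genera of Smooth Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Halphen's problem in dimension two: which pairs $(d,g)$ are the degree and the sectional genus of a smooth projective surface? For large $d$ we prove that every $g$ with $0\le g\le d(d-1)/14$ occurs. Above this bound, all but $O(d)$ of the genera that occur are those of the surfaces on $\PP^1\times\PP^1\times\PP^1$. Hence the first gap is $d^2/14+O(d)$. The Palatini scroll plays the part which the cubic surface has in the theory of space curves.
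\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\mathbf C$, and varieties are integral and projective. The \emph{sectional genus} of a smooth surface $S\subset\PP^N$ is the genus of a general hyperplane section. We write $N^1(\cdot)$ for the $\QQ$-divisors modulo numerical equivalence and $\rho(\cdot)$ for its dimension. Projective bundles parametrize quotients.

Halphen asked for the possible degrees and genera of smooth projective curves. The answer rests on the following theorem.

\head{Theorem 1.1 (Halphen, Gruson--Peskine \cite{GP1}, \cite{GP2}).}
{\it a) If $d\ge3$ and $0\le g\le d(d-3)/6+1$, there is a smooth curve of degree $d$ and genus $g$ in $\PP^3$.

b) A smooth curve in $\PP^3$ of degree $d>s(s-1)$ which lies on no surface of degree $<s$ has genus at most $d^2/(2s)+d(s-4)/2+1$.}

\medskip
Beyond the bound in a) the curve lies on a quadric, and only $O(d)$ genera remain. The subject of this article is the same question one dimension higher.

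\head{Halphen's problem for surfaces.} Determine the set $G(d)$ of the sectional genera of smooth surfaces of degree $d$ in projective space.

\medskip
The dimension of the ambient space is not prescribed. A general projection allows us to take it equal to 5.

\head{Definition 1.2.} {\it An integer $g\ge0$ which is not in $G(d)$ is a {\bf gap} in degree $d$. The smallest gap is denoted by $\gamma(d)$.}

\medskip
Surfaces of small degree or small sectional genus have been classified; see for instance Roth \cite{Ro}, Ionescu \cite{Io} and Livorni \cite{Li}. Varieties with extremal invariants were studied by Harris \cite{Ha}; see \cite{DG} for a recent result of this kind. For even $d$, the products of $\PP^1$ with the curves of Theorem 1.1 a) give all genera up to $d(d-6)/24+1$. We know of no earlier determination of the asymptotics of $\gamma(d)$ or of $\#G(d)$.

We shall need two results on surfaces in $\PP^4$.

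\head{Theorem 1.3 (Roth \cite{Ro}, Mezzetti--Raspanti \cite{MR}).}
{\it Let $S\subset\PP^4$ be a possibly singular surface of degree $d>s^2-s+2$. If its general hyperplane section lies on a surface of degree $s$, then $S$ lies on a hypersurface of degree $s$.}

\head{Theorem 1.4 (Ellingsrud--Peskine \cite[Lemme 1]{EP}).}
{\it Let $S\subset\PP^4$ be a smooth surface of degree $d$ and sectional genus $g$. Suppose that $S$ lies on an integral hypersurface of degree $s$, and not in its singular locus. Then}
\[
0\le d(d+s^2-4s)-s(2g-2)\le (s-1)^2d .
\]

Thus a hypersurface of bounded degree confines $g$ to an interval of length $O(d)$; see \cite{EFG} for higher dimensions. The proof uses the self-intersection formula in codimension two, and the conclusion fails for threefolds in $\PP^5$. Most of our work concerns those threefolds, with arbitrary singularities.

\section{The domains $D_1$, $D_2$ and the sets $T(d)$; the Main Theorem}

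We divide the $(d,g)$-plane into the two domains
\[
D_1:\ 0\le g\le \frac{d(d-1)}{14},\qquad\qquad D_2:\ g>\frac{d(d-1)}{14}. \tag{2.1}
\]
In the Segre embedding of $(\PP^1)^3$, a smooth surface of tridegree $(a,b,c)$ has, by adjunction,
\[
d=2(a+b+c),\qquad g=ab+bc+ca-d/2+1. \tag{2.2}
\]
Let $T(d)$ be the set of the numbers $g$ given by (2.2) with $a,b,c\ge1$. By Bertini's theorem $T(d)\subset G(d)$. For odd $d$ the set $T(d)$ is empty.

\head{MAIN THEOREM.} {\it There are absolute constants $d_0$ and $c_0$ such that, for every $d\ge d_0$:

i) every integer $g$ with $(d,g)\in D_1$ belongs to $G(d)$;

ii) at most $c_0d$ integers $g$ with $(d,g)\in D_2$ belong to $G(d)\setminus T(d)$.}

\head{Corollary 2.1.} {\it We have $\gamma(d)=d^2/14+O(d)$. Moreover,
\[
\#G(d)=\frac{d^2}{14}+
\begin{cases}
O(d), & d \text{ odd},\\[2mm]
\displaystyle(\theta_d+o(1))\,\frac{\beta\,d^2}{28\sqrt{2\log d}}, & d\text{ even}.
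\end{cases}
\]
Here $\theta_d=1/3$ if $3\mid d$ and $\theta_d=2/3$ otherwise, and $\beta=0.6389\ldots$ is the constant for which the number of integers up to $x$ of the form $u^2+uv+v^2$ is asymptotic to $\beta x/\sqrt{\log x}$} (see \cite{SS}).

\medskip
Let $V\subset\PP^5$ be a non-degenerate threefold of degree $s\le6$, possibly singular. Let $\Gamma\subset\PP^3$ be its general curve section and $p$ the geometric genus of $\Gamma$. By Castelnuovo's bound, the arithmetic genus of $\Gamma$ is at most $0,1,2,4$ for $s=3,4,5,6$ respectively. If it equals 4, then $\Gamma$, and therefore $V$, is a complete intersection of type $(2,3)$. So $V$ is of one of two types:

\medskip
\emph{type I}: $p\ge3$, and $V$ is a complete intersection of type $(2,3)$;

\emph{type II}: $p\le2$, or $p=3$ and $\Gamma$ is smooth.

\medskip
The Main Theorem will be deduced from three statements. Their implied constants are absolute, and $d$ is assumed large.

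\head{Theorem A.} {\it There is no gap in $D_1$.}

\head{Theorem B.} {\it A smooth surface of degree $d$ on a threefold of type I has sectional genus $d^2/12+O(d)$.}

\head{Theorem C.} {\it The smooth surfaces of degree $d$ on all the threefolds of type II together give only $O(d)$ genera $g\notin T(d)$ with $(d,g)\in D_2$.}

\section{The proof of the Main Theorem}

\subsection{Methods}

For Theorem A we use scrolls over curves when $g\le d^2/60$, and divisors on the Palatini scroll otherwise. This threefold is a $\PP^1$-bundle over a cubic surface. We choose a class on the cubic surface by Lagrange's four squares theorem, and add a multiple of the hyperplane class of the threefold. The coordinates on the cubic surface are those of Gruson and Peskine \cite{GP2}. The form of the argument with four squares appears, for curves on conic bundles, in P\u as\u arescu \cite[3.4]{Pa}.

For the domain $D_2$, Halphen's bound and a lifting argument (compare \cite{CC}, \cite{DG}) reduce us to threefolds $V$ of degree at most 6. The divisor class group of a singular $V$ can have large rank. But the class of a \emph{smooth} surface is numerically Cartier up to a bounded error (subsection 3.3). For type I, a refinement of this fact and the Lefschetz theorem give Theorem B (subsection 3.4). For type II, we show that the numerically Cartier classes contribute at most two parameters, unless $V$ is an image of $(\PP^1)^3$ (subsection 3.5). There we combine classical adjunction theory with the standard technique of bounding Picard numbers by chains of rational curves; see \cite[II.4.19]{Ko} and \cite[Section 4]{ACO}.

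\subsection{Surfaces whose invariants cover the domain $D_1$}

\head{Lemma 3.2.1.} {\it If $d\ge90$ and $0\le g\le d^2/60$, then $g\in G(d)$.}

\head{Proof.} Write $d=3\delta-j$ with $0\le j\le2$. Then $g\le\delta(\delta-3)/6+1$, so Theorem 1.1 gives a smooth curve $C\subset\PP^3$ of degree $\delta$ and genus $g$. Its genus is too small for it to be a plane curve. Hence the line through two general points $x,y\in C$ cuts on $C$ exactly the divisor $x+y$.

A scheme of length 4 which is not contained in a line imposes independent conditions on quadrics. So $\OO_C(2)(-D)$ is very ample for $0\le D\le x+y$. Take $\deg D=j$. The scroll $\PP(\OO_C(1)\oplus\OO_C(2)(-D))$ has degree $d$ and sectional genus $g$.\qed

Let $Q$ be a smooth cubic surface and $h=-K_Q$.

\head{Lemma 3.2.2.} {\it Let $k,n$ be integers with $n\equiv k\pmod2$ and $n\le k^2/3$. There is $L\in\mathrm{Pic}(Q)$ with $h\cdot L=k$ and $L^2=n$. If $k\ge800$ and $n\ge k^2/10$, then $L$ can be chosen without base points.}

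\head{Proof.} Let $F$ be the class of a pencil of conics, and let $e_i+e_i'$, $1\le i\le4$, be four of its singular members. The classes $v_i=(e_i-e_i')/2=e_i-F/2$ are orthogonal to $h$, to $F$ and to each other, and $v_i^2=-1$.

Put $\psi(t)=2tk-3t^2$. Given an integer $t$ with $\psi(t)\ge n$, write $\psi(t)-n=\sum_{i=1}^4\theta_i^2$ with $\theta_i\in\ZZ$, and set
\[
L=th+\frac{k-3t}{2}\,F+\sum_{i=1}^4\theta_iv_i. \tag{3.2.1}
\]
Since $\sum\theta_i\equiv t+k\pmod 2$, this class is integral. It satisfies $h\cdot L=k$ and $L^2=n$.

The value $t=\lfloor k/3\rfloor$ is always allowed. Indeed, $\psi(t)=\lfloor k^2/3\rfloor$ unless $k\equiv2\pmod3$. In that case $\psi(t)=\lfloor k^2/3\rfloor-1$, and $n\ne\lfloor k^2/3\rfloor$ by parity.

For the second assertion take the least positive $t$ with $\psi(t)\ge n$. Then $k/20\le t\le k/3$, and
\[
\sum\theta_i^2<\psi(t)-\psi(t-1)<2k\le t^2 .
\]
Let $\ell\subset Q$ be a line. If $\ell$ is one of the $e_i,e_i'$, then one of the numbers $v_i\cdot\ell$ is $\pm1$ and the others vanish. Otherwise $|v_i\cdot\ell|\le1/2$ for all $i$. In both cases $\sum(v_i\cdot\ell)^2\le1$, so $L\cdot\ell\ge0$ by the Cauchy--Schwarz inequality. Thus $L$ is nef, and a nef class on $Q$ has no base points.\qed

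The \emph{Palatini scroll} is a smooth threefold $M=\PP(\EE)\subset\PP^5$, embedded by its tautological class $H$. Here $\EE$ is a bundle of rank 2 on a smooth cubic surface $Q$, with $c_1(\EE)=2h$ and $c_2(\EE)=5$ (see \cite{Ot}, \cite{FM}). For classes $L,L'$ pulled back from $Q$ we have
\[
H^3=7,\qquad H^2L=2h\cdot L,\qquad HLL'=L\cdot L',\qquad K_M=-2H+h .
\]
So a smooth surface in $|aH+L|$, where $h\cdot L=k$ and $L^2=n$, has
\[
d=7a+2k,\qquad 2g-2=7a^2+4ak-a-k+n. \tag{3.2.2}
\]

\head{Proof of Theorem A.} By Lemma 3.2.1 we may assume $g\ge d^2/60$. Put
\[
\Delta=\frac{d(d-1)}7-2g\ge0,\qquad u(k)=\frac{5k(k+3)}{21}.
\]
For each $k$ with $2k\equiv d\pmod7$, the equations (3.2.2) define integers $a$ and $n$. They satisfy $n\equiv k\pmod2$ and
\[
n=k^2/3+u(k)-(\Delta+2). \tag{3.2.3}
\]
Call such a $k$ \emph{admissible} if $a\ge1$ and $u(k)\le\Delta+2$.

The solution of $2k\equiv d$ with $-4\le k\le2$ is admissible. For $k\le1$ we have $u(k)<1$. For $k=2$ we have $d\equiv4\pmod7$, so $\Delta\ge12/7$, while $u(2)=50/21$.

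Let $k$ be the largest admissible integer. Then $n\le k^2/3$. Since $k+7$ is not admissible, either $a\le2$ or
\[
n>k^2/3-\bigl(u(k+7)-u(k)\bigr)=(k^2-10k-50)/3. \tag{3.2.4}
\]

Suppose $k<800$. Then $a$ tends to infinity with $d$, so (3.2.4) holds and $(k,n)$ belongs to a fixed finite set. Fix one class $L$ from Lemma 3.2.2 for each pair in this set. For large $d$, the class $aH+L$ is very ample.

Suppose $k\ge800$. Then $n\ge k^2/10$. This is clear if (3.2.4) holds. If $a\le2$, then (3.2.2) gives
\[
n\ge d^2/30-7k-28\ge 2k^2/15-7k-28\ge k^2/10 .
\]
So $L$ can be chosen without base points, and $aH+L$ is again very ample.

In both cases a general member of $|aH+L|$ is a smooth connected surface with invariants $(d,g)$.\qed

\subsection{Smooth surfaces on a singular threefold}

Let $V\subset\PP^5$ be a threefold. We choose a projective resolution $f:X\to V$ with the following two properties. A curve is called \emph{contracted} if $f$ maps it to a point.

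\medskip
(R1) There is a set $Z$, the union of $\mathrm{Sing}\,V$ and of finitely many points, such that $f$ is an isomorphism over $V\setminus Z$ and $f^{-1}(Z)=\bigcup E_i$ is a divisor with simple normal crossings.

(R2) The numerical classes of the contracted curves are spanned by curves $\gamma_1,\dots,\gamma_m$, each of which lies on some $E_i$ with $f(E_i)$ a point.

\medskip
To obtain (R2), start from a resolution satisfying (R1) and choose finitely many contracted curves which span the others. Then blow up over their images until the fibres over these points are divisors and (R1) holds again.

Let $H$ be the pull-back of the hyperplane class to $X$, and let $A$ be a very ample class. If $W$ is $X$ or one of the $E_i$, and $e=\dim W$, the formula
\[
\|D\|^2=2\,\frac{(D\cdot A^{e-1})^2}{A^e}-D^2\cdot A^{e-2} \tag{3.3.1}
\]
defines a Euclidean norm on $N^1(W)_\RR$, by the Hodge index theorem. An irreducible curve $C\subset E_i$ satisfies
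\[
C^2\ge-2-K_{E_i}\cdot C\ge -c\,(C\cdot A) \tag{3.3.2}
\]
for a constant $c$. Hence $\|D\|=O(D\cdot A)$ for effective divisors $D$ on $E_i$.

Let $S\subset V$ be a smooth surface of degree $d$ and sectional genus $g$. For large $d$ it is not contained in $Z$; let $S'\subset X$ be its strict transform. A general hyperplane section of $S$ is isomorphic to its inverse image in $S'$, so
\[
d=S'H^2,\qquad 2g-2=S'H(S'+H+K_X). \tag{3.3.3}
\]
The cones of degree $d$ over $S$ cut out $S$, so one of them does not contain $V$. Thus $dH-S'$ is effective. It follows that $S'A^2=O(d)$, and then that $S'E_iA=O(d)$ for all $i$.

\head{Lemma 3.3.1.} {\it If $f(E_i)$ is a point, then $\|S'|_{E_i}\|$ is bounded independently of $S$. For each contracted curve $\gamma$, the number $S'\cdot\gamma$ is bounded independently of $S$.}

\head{Proof.} We begin with the usual Jacobian estimate. Let $k_j$ be the order of vanishing along $E_j$ of the non-zero map $f^*\Omega^3_{\PP^5}\to\Omega^3_X$. Let $a_j$ be the order of the ideal $\mathcal I_S\cdot\OO_X$ along $E_j$. We claim that $a_j\le k_j+1$.

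We may assume $f(E_j)\subset S$. Since $S$ is smooth, near a point of $f(E_j)$ there are coordinates $z_1,\dots,z_5$ with $S=\{z_3=z_4=z_5=0\}$. Each generator $dz_\alpha\wedge dz_{\alpha'}\wedge dz_{\alpha''}$ of $\Omega^3_{\PP^5}$ involves one of $z_3,z_4,z_5$. So its pull-back vanishes along $E_j$ to order at least $a_j-1$. This proves the claim.

Now let $f(E_i)=\{x\}$. If $x\notin S$ there is nothing to prove. Otherwise let $z$ be a general linear combination of generators of $\mathcal I_S$ near $x$. In a neighbourhood of $E_i$ we have $\mathrm{div}(f^*z)=R+\sum a_jE_j$, where $R\ge S'$ and $R$ contains no $E_j$. Restricting to $E_i$ and intersecting with $A$ gives
\[
0\le S'E_iA\le -a_iE_i^2A\le(k_i+1)\,|E_i^2A| .
\]
As $S'|_{E_i}$ is effective, its norm is bounded. So the numbers $S'\cdot\gamma_j$ are bounded, and (R2) gives the last assertion.\qed

\head{Remark 3.3.2 (uniformity).} The constants in Theorems B and C must not depend on $V$. The threefolds of degree at most 6 form a bounded family, in which each type is constructible. By noetherian induction it suffices to treat a dense open subset of an irreducible family $(V_t)_{t\in T}$. We may also replace $T$ by an irreducible variety which dominates it.

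Choose $t_0\in T$ generic over a countable algebraically closed field of definition of the family. After such a replacement, any finite collection of algebraic data on $V_{t_0}$ extends over $T$, with $T$ smooth and with $X$ and the $E_i$ moving in smooth projective families. The data we use are:
\begin{itemize}
\item $f$, the components of $Z$, the $E_i$, the class $A$ and the curves $\gamma_j$;
\item the Stein factorizations of the maps $E_i\to f(E_i)$, with the components of their reducible fibres or their exceptional curves;
\item finitely many ample classes, and the section $w$ in Lemma 3.4.1 below.
\end{itemize}
The intersection numbers of these data are constant along $T$. So are the numerical relations between the curves, since numerical and homological equivalence agree for curves on a threefold. The constants obtained from them are therefore independent of $t$.

The remaining constants come from linear algebra with the norms (3.3.1). Each linear map concerned, including those defined by intersection products, is the restriction to divisor classes of a morphism $\Phi$ of Hodge structures which is flat over $T$. Formula (3.3.1) defines a flat non-degenerate form on the whole of $H^2$. The adjoint $\Phi^\dagger$ is then also a flat morphism of Hodge structures, and the characteristic polynomial of $\Phi^\dagger\Phi$ is constant. So the non-zero singular values of $\Phi$ on divisor classes belong to a fixed finite set, even where the Picard numbers jump.

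Consequently the estimates of subsections 3.3 and 3.4 are uniform in $V$.

\subsection{Threefolds of type I}

Let $V$ be of type I. The curve $\Gamma$ has arithmetic genus 4 and geometric genus at least 3. So it has at most one singular point, and this is a double point. Hence $Z$ has at most one component of dimension 2. If it exists, it is a plane $\Pi$, along which $V$ has multiplicity 2.

\head{Lemma 3.4.1.} {\it For each $i$ there is $\lambda_i\in\RR$ with $\|(S'-\lambda_iH)|_{E_i}\|=O(\sqrt d)$.}

\head{Proof.} Put $E=E_i$ and $D=S'|_E$. This divisor is effective, and $D\cdot A=O(d)$. If $f(E)$ is a point, apply Lemma 3.3.1. Three cases remain.

1) \emph{$f(E)$ is a curve.} The Stein factorization is a fibration of $E$, and $H|_E$ is numerically a positive multiple of its fibre. The components of the fibres have finitely many numerical classes, so by Lemma 3.3.1 their intersection numbers with $D$ are bounded.

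Split $D=D_h+D_v$ into its horizontal and vertical parts. The multiplicities in $D_v$ have sum $O(d)$, so $D\cdot D_v=O(d)$. The multiplicities in $D_h$ have bounded sum, so $D\cdot D_h\ge D_h^2\ge-O(d)$ by (3.3.2). Thus $D^2\ge-O(d)$.

Write $D=\lambda H+\mu A+D_0$ with $D_0$ orthogonal to $H$ and $A$. Since $H^2=0$ on $E$ and $D\cdot H=O(1)$, we have $\mu=O(1)$ and $\lambda=O(d)$. Therefore
\[
\|D_0\|^2=-D_0^2=-D^2+2\lambda\mu\,H\cdot A+\mu^2A^2=O(d).
\]

2) \emph{$E\to\Pi$ is birational.} Then $H$ and the contracted curves of $E$ form a basis of $N^1(E)$. By Lemma 3.3.1, $D$ is at bounded distance from $\RR H$.

3) \emph{$E\to\Pi$ has degree 2.} We show that $\|D\|$ is bounded. The surface $E$ maps birationally onto a divisor of the normalization $\widetilde V$ of $V$, and $H$ is ample on $\widetilde V$. So there are $b>0$ and $w\in H^0(\widetilde V,bH)$ such that $w|_E$ is not the pull-back of a form on $\Pi$.

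Being smooth, $S$ lifts isomorphically to $\widetilde V$. So $w$ defines a section $w_S$ of $\OO_S(b)$. Let $R$ be the largest effective divisor of $\Pi$ contained in the scheme $S\cap\Pi$. Line bundles on $\Pi$ have no $H^1$, so $w_S|_R$ extends to a form $\overline w$ of degree $b$ on $\Pi$.

The section $w|_E-f^*\overline w$ is non-zero. The scheme $D$ maps into $S\cap\Pi$, which equals $R$ outside a finite set. Hence this section vanishes on the non-contracted part of $D$, with multiplicities, and $D\cdot H\le2b$.

Some ample class on $E$ is a linear combination of $H$ and of contracted curves. By Lemma 3.3.1, $D$ has bounded degree for this class. So $\|D\|$ is bounded.\qed

\head{Proof of Theorem B.} Let $\Sigma$ be a general hyperplane section of $V$ and $Y=f^{-1}(\Sigma)$. The Lefschetz theorem holds for complete intersections with arbitrary singularities (see \cite[Ch.~5]{Di}). It gives
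\[
H^1(\Sigma,\QQ)=0,\qquad H^2(V,\QQ)=\QQ H. \tag{3.4.1}
\]

\emph{Step 1: comparison of the $\lambda_i$.} In the exact sequence
\[
H^0(Y)\oplus H^0(Z\cap\Sigma)\to H^0(Y\cap f^{-1}Z)\to H^1(\Sigma)
\]
the last term vanishes. So every connected component of $Z\cap\Sigma$ has connected inverse image. These components are the line $\Pi\cap\Sigma$, if $\Pi$ exists, and the points of $\Sigma$ on the one-dimensional irreducible components of $Z$.

Let $Z'$ be an irreducible component of $Z$ of positive dimension. Let $I(Z')$ be the set of the $i$ with $f(E_i)\subset Z'$ and $\dim f(E_i)>0$. By what we just saw, any two elements of $I(Z')$ are joined by a chain in which consecutive indices $i,j$ satisfy $E_i\cap E_j\cap Y\ne\emptyset$, that is, $HE_iE_j>0$. Computing $S'E_iE_j$ on $E_i$ and on $E_j$ by Lemma 3.4.1 gives $\lambda_i-\lambda_j=O(\sqrt d)$.

So we may take all the $\lambda_i$ with $i\in I(Z')$ equal. Since $H^2(Z)=\bigoplus H^2(Z')$, there is $\zeta\in H^2(Z,\RR)$ such that
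\[
\|S'|_{E_i}-f^*\zeta|_{E_i}\|=O(\sqrt d)\quad\text{for all } i. \tag{3.4.2}
\]

\emph{Step 2: the class of $S'$.} Consider the exact sequence of mixed Hodge structures
\[
H^2(V)\to H^2(X)\oplus H^2(Z)\to H^2(f^{-1}Z).
\]
The middle term is pure of weight 2. The kernel of $H^2(f^{-1}Z)\to\bigoplus H^2(E_i)$ has weights at most 1 \cite[8.2.5]{De}. By strictness and (3.4.1), the kernel of
\[
\Phi:H^2(X)\oplus H^2(Z)\to\bigoplus H^2(E_i),\qquad(\xi,\zeta)\mapsto(\xi|_{E_i}-f^*\zeta|_{E_i})_i
\]
is spanned by $(H,H)$.

Now (3.4.2) shows that $S'=\lambda H+\eta$ with $\|\eta\|=O(\sqrt d)$. After changing $\lambda$ by $O(\sqrt d)$ we may assume $\eta H^2=0$. Then $\lambda=d/6$, and (3.3.3) gives $2g-2=d^2/6+O(d)$.\qed

\subsection{Threefolds of type II}

Let $V$ be of type II, and let $Y\subset X$ be the inverse image of a very general hyperplane. Put
\[
N=\{D\in N^1(X):\ D\cdot\gamma=0\text{ for every contracted curve }\gamma\},
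\]
and let $r$ be the dimension of the image of $N$ in $N^1(Y)$.

\head{Proposition 3.5.1.} {\it If $r\ge3$, the normalization of $V$ is $(\PP^1)^3$, with $H=\OO(1,1,1)$.}

\medskip
We assume $r\ge3$ until this is proved.

The \emph{class} of a curve on $X$ will mean its image in the dual space $N^\vee$. For a closed set $W\subset X$, let $\spn W\subset N^\vee$ be the span of the classes of the curves in $W$. A \emph{line} is an irreducible curve of $H$-degree 1. Two lines with different classes have independent classes, because $H\in N$.

A \emph{plane} is an irreducible surface $P\subset X$ with $H^2P=1$. A resolution of $P$ maps birationally onto $\PP^2$, and on it every element of $N$ is a multiple of $H$. So $\dim\spn P=1$.

Let $\Exc$ be the union of the contracted curves. It is closed and contains no plane.

Suppose that an irreducible algebraic family of lines sweeps out a dense subset of $X$. We then call its class $\ell$ a \emph{covering class}. Take the closure of the family in the Chow variety, cut it down to a surface whose cycles still cover $X$, and resolve singularities. We obtain morphisms
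\[
B\stackrel{\pi}{\longleftarrow}U\stackrel{u}{\longrightarrow}X ,
\]
where $B$ is a smooth surface, $U$ is a smooth threefold, $u$ is surjective and the general fibre of $\pi$ is $\PP^1$. Each set $u(\pi^{-1}(b))$ consists of one line of class $\ell$ and of contracted curves. For closed $W\subset X$ put
\[
W^+=u(\pi^{-1}(\pi(u^{-1}W))).
\]
This closed set contains $W$, and it contains a line of class $\ell$ through each point of $W\setminus\Exc$.

\head{Lemma 3.5.2.} {\it Let $\ell$ be a covering class.

a) If $D\in N$ and $D\cdot\ell=0$, then $D^3=0$.

b) $\spn{W^+}\subset\spn W+\QQ\ell$.

c) Let $W\not\subset\Exc$ be an irreducible surface with $\dim(\spn W+\QQ\ell)\le2$. Then $W$ contains a line of class $\ell$ through its general point. In particular $\spn P=\QQ\ell$ for every plane $P$.}

\head{Proof.} Let $D\in N$ with $D\cdot\ell=0$. Then $u^*D$ has degree 0 on every curve in a fibre of $\pi$. We claim that $u^*D\equiv\pi^*D_B$ for some $D_B\in N^1(B)$.

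The general fibre is $\PP^1$, so $u^*D$ is equivalent to a $\QQ$-divisor whose support does not dominate $B$. Apply Zariski's lemma over a general very ample curve of $B$. It shows that, after subtracting a pull-back, the support lies over finitely many points. A general very ample surface in $U$ is generically finite over $B$, and its curves lying over points have a negative definite intersection form. So the remaining divisor is zero, which proves the claim.

Part a) follows. If moreover $D$ is numerically trivial on $W$, then $D_B$ is so on $\pi(u^{-1}W)$, and therefore $D$ is so on $W^+$. This gives b).

In c) we have $W^+\ne X$, by b) and because $\dim N\ge3$. So $W$ is an irreducible component of $W^+$. A general point of $W$ lies on no other component, and the line through it is contained in $W$.\qed

\head{Lemma 3.5.3.} {\it a) A line on $Y$ either lies on a plane or belongs to an irreducible family of lines sweeping out a dense subset of $X$.

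b) Suppose that two lines on $Y$ lie on planes, and that they meet or are joined on $Y$ by a chain of contracted smooth rational curves. Then they have the same class.}

\head{Proof.} The lines of $X$ form countably many irreducible families, and $Y$ is general with respect to the closures of the loci they sweep out. Let $e\subset Y$ be a line and $P$ the locus of its family. Then $\dim P\ge2$. If $\dim P=2$, then $e$ is a component of $P\cap Y$. So $f(P)$ is a surface, and $P\cap Y=e$ by Bertini's theorem. Thus $P$ is a plane. This proves a).

A contracted smooth rational curve on $Y$ is a general fibre of the Stein factorization of some $E_i\to f(E_i)$. This $E_i$ is a ruled surface, and an element of $N$ has degree 0 on all components of its fibres. So it restricts to a multiple of $H$, and $\dim\spn{E_i}=1$.

In b), each curve of the chain, including the two lines, therefore lies on a surface $W$ with $\dim\spn W=1$. These surfaces belong to a countable list independent of $Y$. If two of them meet on $Y$, their intersection contains a curve of positive degree, so they have the same span. This proves b).\qed

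Contract successively the $(-1)$-curves of $H$-degree 0 on $Y$, and call the result $Y_0$. The restrictions of the elements of $N$ descend to $Y_0$, so $\rho(Y_0)\ge3$. We identify curves on $Y_0$ with their strict transforms on $Y$. Put $K=K_{Y_0}$ and $J=K+H$.

The class $J$ is nef. Otherwise it would be negative on a $K$-negative extremal ray. As $\rho(Y_0)\ge3$, this ray would be spanned by a $(-1)$-curve, necessarily of $H$-degree 0.

Since $J\cdot H=2p-2$, we get $p\ge1$ and $s\ge4$. Also $K\cdot H=2p-2-s<0$, so $Y_0$ is birationally ruled. If $q$ is its irregularity, then
\[
K^2=J^2+s+4-4p\ge J^2-2,\qquad \rho(Y_0)=10-8q-K^2. \tag{3.5.1}
\]
An irreducible curve $C$ with $J\cdot C=0$ and $C^2<0$ has $K\cdot C=-H\cdot C\le0$. So it is either a line with $C^2=-1$, or a contracted smooth rational curve with $C^2=-2$.

\head{Lemma 3.5.4.} {\it There are at least two covering classes. Consequently $X$ contains no plane.}

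\head{Proof.} The second assertion follows from the first by Lemma 3.5.2 c). Note also that if one covering class exists, then the class of every line on $Y$ is a covering class, by Lemmas 3.5.2 c) and 3.5.3 a).

The Hodge index theorem gives $sJ^2\le(2p-2)^2$. So either $J^2=0$, or $p=3$, $s=6$ and $J^2\in\{1,2\}$.

1) \emph{$J^2=2$.} By (3.5.1), $K^2=0$ and $q=0$. By Riemann--Roch $-K$ is effective. Since $V$ is of type II, the curve $\Gamma$ is smooth. Adjunction gives $H|_\Gamma=K_\Gamma+x+y$ for two points $x,y$. This divisor is not very ample, so the case does not occur.

2) \emph{$J^2=1$.} Contract the $(-1)$-curves of $J$-degree 0. On the resulting surface $(K+2J)\cdot J=-1$, so $K+2J$ is negative on an extremal ray. This ray is spanned neither by a $(-1)$-curve nor, as $J$ is big, by the fibre of a ruling. So the surface is $\PP^2$, and $|J|$ defines a birational morphism $Y_0\to\PP^2$.

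We have $H^0(K_X+H)=0$, because $(K_X+H)H^2<0$, and $H^1(K_X+H)=0$ by Kawamata--Viehweg vanishing. So $|K_X+2H|$ defines a rational map from $X$ to $\PP^2$ which is birational on a general $Y$. Its general fibre is therefore a line, and a covering class exists.

The exceptional curves of $Y_0\to\PP^2$ are lines or contracted curves, and they span a hyperplane of $N^1(Y_0)$. If all the lines among them had the same class, we would have $r\le2$. So there are two covering classes.

3) \emph{$J^2=0$.} Then $Y_0$ has a $\PP^1$-fibration whose fibre $F$ satisfies $J\cdot F=0$ and $H\cdot F=2$. If $J\not\equiv0$, it is given by a multiple of $J$, by the base point free theorem. If $J\equiv0$, any $\PP^1$-fibration will do.

The components of the singular fibres are lines or contracted curves, and they span a hyperplane of $N^1(Y_0)$. Since $r\ge3$, the lines among them cannot all have the class of $F/2$. So some fibre contains two lines with different classes. By Lemma 3.5.3 one of these is a covering class, and hence both are.\qed

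\head{Lemma 3.5.5.} {\it Let $\ell_1\ne\ell_2$ be covering classes. There is a rational map from $X$ to a curve whose general fibre $W$ maps birationally onto a smooth quadric, with rulings of classes $\ell_1,\ell_2$ and with $\spn W=\QQ\ell_1+\QQ\ell_2$. The curves $F=W\cap Y$ are the fibres of a $\PP^1$-fibration of $Y_0$, and $J\cdot F=0$. Moreover $s=6$ and $\rho(Y_0)=4$.}

\head{Proof.} Let $W_0$ be a line of class $\ell_1$ through a very general point, and form $W_0^+$ with respect to $\ell_2$. By Lemma 3.5.2 b), $W_0^+\ne X$. The line $W_0$ is not a component of $W_0^+$, since it does not have class $\ell_2$. So it lies on a two-dimensional component $W$, and $\spn W\subset\QQ\ell_1+\QQ\ell_2$.

By Lemma 3.5.2 c), $W$ contains lines of both classes through its general point. Thus $f(W)$ is doubly ruled. It is not a plane, so it is a smooth quadric, with rulings of classes $\ell_1$ and $\ell_2$. By countability, there is an irreducible algebraic family of such surfaces which sweeps out a dense subset of $X$.

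For a general member $W$, the curve $F=W\cap Y$ is smooth, rational and of degree 2. It moves on $Y$, so it is nef, and $(K_Y+H)\cdot F=-F^2\le0$. On the other hand, $K_Y+H$ is the sum of the pull-back of $J$ and of an effective divisor whose support is the exceptional locus of $Y\to Y_0$. Hence $F^2=J\cdot F=0$, and $F$ is the fibre of a $\PP^1$-fibration of $Y_0$. Since $W^2H=0$, two members of the family meet only inside $\Exc$. So they are the fibres of a rational map to a curve.

Choose $\eta\in N$ with $\eta\cdot\ell_1=1$ and $\eta\cdot\ell_2=-1$. By Lemma 3.5.2 a) we have $(H-\eta)^3=(H+\eta)^3=0$. Adding these equations gives
\[
\eta^2H=-s/3. \tag{3.5.2}
\]

We compute the same number on $Y_0$. The class of $F$ is $\ell_1+\ell_2$, so $\eta\cdot F=0$, and $\eta|_{Y_0}$ is a combination of components of fibres.

Let $e$ be a line in a singular fibre. There are no planes, so $e$ moves in a family sweeping out a dense subset of $X$. As $W\cdot e=0$, a general member of this family lies in a general $W$. So $e$ has class $\ell_1$ or $\ell_2$.

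It follows that each singular fibre contains two lines of multiplicity one, on which $\eta$ has degrees $1$ and $-1$. Its other components are contracted $(-2)$-curves. Blowing down successively, starting from one of the lines, shows that the fibre is a chain $C_0+\dots+C_n$ with the lines at its ends. Up to sign and to a multiple of $F$, the part of $\eta$ supported on it is $\sum jC_j$, whose square is $-n$.

Summing over the singular fibres gives $\eta^2H=2-\rho(Y_0)$. By (3.5.2), $\rho(Y_0)=2+s/3$. Since $4\le s\le6$, the lemma follows.\qed

\head{Proof of Proposition 3.5.1.} Take two covering classes $\ell_1,\ell_2$, and let $\psi:Y_0\to C$ be the fibration of Lemma 3.5.5. Since $J\cdot F=0$, we have $J^2=0$. By (3.5.1), $K^2=6-8q$, and $(q,p)$ is $(0,1)$ or $(1,3)$.

As $r\ge3$, some $D\in N$ with $D\cdot\ell_1=D\cdot\ell_2=0$ has non-zero restriction to $Y_0$. This restriction is orthogonal to all components of fibres, so it is a multiple of $F$. Therefore
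\[
\text{no horizontal curve of $Y_0$ has its class in }\QQ\ell_1+\QQ\ell_2. \tag{3.5.3}
\]
In particular, no horizontal curve is contracted.

Suppose $q=1$. The bundle $\EE=\psi_*\OO(H)$ has rank 3. We have $R^1\psi_*\OO(H)=0$, because $H$ is globally generated. So $\deg\EE=\chi(Y_0,H)=4$. But $h^0(\EE)\ge5$, since $f(Y)$ spans $\PP^4$. Hence $H^1(\EE)\ne0$, and by duality there is a non-zero map $\EE\to\OO_C$. It gives a section $\sigma$ of $\PP(\EE)$ on which the tautological class $\xi$ has degree at most 0.

The surface $Y_0$ maps birationally onto a divisor in $\PP(\EE)$. Since $\xi^3=4$ and $H^2=6$, the class of this divisor is $2\xi$ minus two fibres. It is negative on $\sigma$, so the divisor contains $\sigma$. A curve of $Y_0$ lying over $\sigma$ is then horizontal and contracted, which contradicts (3.5.3).

So $q=0$ and $p=1$. Then $J\equiv0$, and $Y_0$ is a weak del Pezzo surface of degree 6. As $\psi$ has a singular fibre, it has a section of negative self-intersection. This section is not contracted, so it is a line. Its class $\ell_3$ is a covering class, and by (3.5.3) the classes $\ell_1,\ell_2,\ell_3$ are independent.

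For $\{i,j,k\}=\{1,2,3\}$ apply Lemma 3.5.5 to $\ell_j,\ell_k$. We get rational maps $\varphi_i$ from $X$ to curves, with general fibres $W_i$. Put $F_i=W_i\cap Y$.

The surfaces $W_i,W_j$ through a general point are distinct, and they meet in a curve through that point. So $F_i\cdot F_j\ge1$. The Hodge index theorem gives $6(F_i+F_j)^2\le16$, whence $F_i\cdot F_j=1$. Thus the non-contracted part of $W_i\cap W_j$ is a single line. Its class lies in $\spn{W_i}\cap\spn{W_j}$, so it is $\ell_k$.

The three lines so obtained through a general point have distinct images in $\PP^5$. Hence $(\varphi_1,\varphi_2,\varphi_3)$ is generically injective. It is therefore birational onto the product of the three curves, and the general coordinate curves correspond to lines.

We obtain a birational map from $(\PP^1)^3$ to $V$, given by forms of tridegree $(1,1,1)$. The degree of $V$ is 6, which is the self-intersection of the very ample class $\OO(1,1,1)$. So these forms have no common zero. The map is then a finite birational morphism, that is, the normalization.\qed

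\head{Proof of Theorem C.} Take an irreducible family $(V_t)$ and a member $V=V_{t_0}$ as in Remark 3.3.2.

Suppose $r\ge3$ for $V$. After shrinking the family, every $V_t$ has normalization $(\PP^1)^3$ with $H=\OO(1,1,1)$. A smooth surface of large degree on $V_t$ lifts isomorphically to the normalization, so its invariants are given by (2.2) with $a,b,c\ge0$. If, say, $c=0$, then $g=(a-1)(b-1)\le d^2/16$ and $(d,g)\in D_1$. Otherwise $g\in T(d)$.

Suppose $r\le2$. Since $K_Y\cdot H<0$, we have $H^2(\OO_Y)=0$. By Kawamata--Viehweg vanishing $H^2(\OO_X)=0$, so $N^1(X)=H^2(X,\QQ)$.

Let $S\subset V_t$ be smooth of degree $d$. Parallel transport carries $S'$ to an integral class $\xi\in N^1(X)$. The formulas (3.3.3) hold for $\xi$, and the numbers $\xi\cdot\gamma_j$ are bounded by Lemma 3.3.1. By (R2), $\xi$ lies in one of finitely many fixed cosets of the lattice of integral classes in $N$.

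The restriction of such a coset to $Y$ is a coset of a lattice of rank at most 2 which contains $H$. Its elements of degree $d$ have the form $\xi_0+nv$ with $n\in\ZZ$ and $v\cdot H=0$. Either $v=0$, or $v^2\le-1$ by the Hodge index theorem. In the second case, (3.3.3) expresses $2g-2$ as a quadratic polynomial in $n$ with leading coefficient $v^2$. The condition $0\le g\le d^2$ leaves $O(d)$ values of $n$, and so $O(d)$ values of $g$ for the whole family.\qed

\subsection{Conclusion}

\head{Proof of the Main Theorem.} Part i) is Theorem A. For ii), let $S\subset\PP^5$ be a smooth surface, possibly degenerate, with $(d,g)\in D_2$ and $d$ large.

The projection of $S$ from a general point $x$ is an isomorphism onto its image $S_x\subset\PP^4$ outside a finite set. So a general hyperplane section of $S_x$ is a smooth space curve of degree $d$ and genus $g$. By Theorem 1.1 b) with $s=8$, it lies on a surface of degree at most 7. If it lies on none of degree at most 6, the same theorem gives $g\le d^2/14+3d/2+1$. This leaves $O(d)$ values of $g$.

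Otherwise, by Theorem 1.3, for general $x$ the surface $S$ lies on an integral hypersurface $F_x$ of degree at most 6 which is a cone with vertex $x$. Take a general $x'\notin F_x$. Then $F_{x'}\ne F_x$, so $S$ lies on a threefold $V\subset F_x\cap F_{x'}$ of degree at most 36. For $d>216$, B\'ezout's theorem shows that $V\subset F_{x''}$ for general $x''$. A general projection of $V$ to $\PP^4$ preserves its degree. Hence $\deg V\le6$.

If $V$ lies in a hyperplane, Theorem 1.4 leaves $O(d)$ values of $g$. If not, $V$ is of type I or II, and Theorems B and C apply.\qed

\head{Proof of Corollary 2.1.} For odd $d$ both assertions follow at once from the Main Theorem. Let $d=2m$. In (2.2) put $x=a-c$ and $y=b-c$. Then
\[
g=\frac{m^2-\nu}{3}-m+1,\qquad \nu=x^2-xy+y^2,\qquad x+y\equiv m\pmod 3 .
\]
Since $\nu\not\equiv2\pmod4$, the set $T(d)$ misses a residue class modulo 4. By ii) there is a gap at most $4c_0d+8$ above $d(d-1)/14$. Together with i), this gives the estimate for $\gamma(d)$.

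The condition $(d,g)\in D_2$ reads $\nu<d^2/28+O(d)$. In this range $a,b,c$ are automatically positive, because otherwise $\nu\ge m^2/4$. We have $\nu\equiv(x+y)^2\pmod3$, and we may change the sign of $(x,y)$. So the values of $\nu$ which occur are exactly the values of $x^2-xy+y^2$ congruent to $m^2$ modulo 3.

This form represents $3\nu$ if and only if it represents $\nu$. So, asymptotically, one third of its values are divisible by 3. The others are congruent to 1. The formula for $\#G(d)$ follows.\qed

\section{Comments and further developments}

1) The order $O(d)$ in part ii) of the Main Theorem cannot be lowered. On the Segre threefold $\PP^1\times\PP^2$, a smooth surface of bidegree $(d-2b,b)$ has degree $d$ and sectional genus $(b-1)(2d-3b-2)/2$. For large $d$ and $d/8\le b\le d/3$, these numbers are distinct and larger than $d^2/12$. So they are not in $T(d)$.

\medskip
2) We have not computed $d_0$ and $c_0$, and we do not list the $O(d)$ remaining genera in $D_2$. Such a list would have to account for the smooth surfaces on all singular hypersurfaces of degree at most 7 in $\PP^4$.

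\medskip
3) Let $\gamma_n(d)$ be the first gap for the sectional genera of smooth $n$-folds of degree $d$, where $n\ge2$. Taking linear sections gives $\gamma_n(d)\le\gamma(d)$. In the other direction, let $C$ be a curve as in Lemma 3.2.1, of degree $\lceil d/2n\rceil$. The scrolls $\PP\bigl(\bigoplus_{i=1}^n\OO_C(2)(-D_i)\bigr)$, with $0\le D_i\le x+y$, include one of degree $d$. Hence
\[
\frac{d^2}{24n^2}-O(d)\le\gamma_n(d)\le\frac{d^2}{14}+O(d).
\]
The first gap thus has quadratic order in every dimension. Its leading coefficient is $1/6$ for curves and $1/14$ for surfaces. We do not know it for $n\ge3$.

\end{document}
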